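# Global well-posedness of the relativistic Vlasov–Maxwell–Boltzmann equations with large-amplitude initial data and small relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hot dilute plasma, whose particles collide and interact through their own electromagnetic field, is described by the two-species relativistic Vlasov–Maxwell–Boltzmann equations. We study these equations on the torus with hard-ball collisions. We construct global bounded solutions that converge algebraically to the Jüttner equilibrium. The initial distributions may be arbitrarily large in a weighted $L^\infty$ norm, provided that their relative entropy and the $H^1$ norm of the field are small. The distributions need no derivatives, the charge density need not be pointwise small, and the field may be unbounded. If the distributions are Lipschitz and the field is in $H^2$, with norms of any size, this regularity persists and the solution is unique. The main difficulties are that the force is not Lipschitz and that electromagnetic waves decay slowly. We overcome them by a dispersion estimate for characteristics in $H^1$ fields, a trace estimate along particle paths, and a corrector that removes the direct response of the particles to the waves.

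**Contents.** 1. Introduction. 2. Preliminaries. 3. Local-in-time existence. 4. Uniform $L^\infty$-estimate. 5. Time decay. 6. $W^{1,\infty}$-bound. 7. Proof of Theorem 1.1.

## 1. Introduction

### 1.1. The relativistic Vlasov–Maxwell–Boltzmann equations

With all physical constants equal to one, the two-species relativistic Vlasov–Maxwell–Boltzmann (RVMB) equations read

$$
\begin{aligned}
&\partial_tF_\pm+\hat p\cdot\nabla_xF_\pm\pm(E+\hat p\times B)\cdot\nabla_pF_\pm=Q(F_\pm,F_++F_-),\\
&\partial_tE-\nabla\times B=-j,\qquad \partial_tB+\nabla\times E=0,\qquad \nabla\cdot E=\rho,\qquad \nabla\cdot B=0 .
\end{aligned}\tag{1.1}
$$

Here $F_\pm(t,x,p)\ge0$ are the densities of the two species at position $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and momentum $p\in\mathbb R^3$, and

$$
p_0=\sqrt{1+|p|^2},\qquad \hat p=\frac p{p_0},\qquad (\rho,j)=\int_{\mathbb R^3}(1,\hat p)(F_+-F_-)\,dp .
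$$

As in [14], we consider hard balls, that is, a constant cross section:

$$
\begin{aligned}
Q(F,G)(p)&=\int\big[F(p')G(q')-F(p)G(q)\big]\,d\Sigma_p=:Q_{\rm gain}-Q_{\rm loss},\\
d\Sigma_p&=\frac{\mathsf s}{p_0q_0p_0'q_0'}\,\delta(p_0+q_0-p_0'-q_0')\,\delta^{(3)}(p+q-p'-q')\,dq\,dp'dq',
\end{aligned}\tag{1.2}
$$

where $\mathsf s=2(p_0q_0-p\cdot q+1)\le4p_0q_0$.

### 1.2. A brief history of RVMB

For the Newtonian Vlasov–Maxwell–Boltzmann system, global classical solutions near a Maxwellian were constructed by Guo [12] on the torus and by Strain [23] in the whole space. See [2] for perturbations with polynomial tails. High-frequency waves are only weakly damped, so decay costs derivatives [8, 18].

For (1.1), the basic stability theorem is due to Guo–Strain [14]. It requires the perturbation and the field to be small in $H^N$ with $N\ge4$. Guo–Xiao [15] justified the Hilbert expansion of the one-species system by $L^2$–$L^\infty$ estimates, with additional $W^{1,\infty}$ estimates to control the characteristics. Cao–Li [3] proved stability of the vacuum for small smooth distributions. For the collisionless one-species system, global regularity for large data is obtained in the recent preprint [19].

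In the absence of fields, much rougher data can be treated. Building on Guo's $L^2$–$L^\infty$ theory [13], Duan–Huang–Wang–Yang [7] solved the Boltzmann equation for data of large amplitude with small relative entropy and small $L^1_xL^\infty_v$ norm. See Duan–Wang [9] for bounded domains and Wang [25] for the relativistic equation. Jiang–Wang–Xiong [16] obtained such a result for the Vlasov–Poisson–Boltzmann system with $W^{1,\infty}$ data. They assume that the two species are uniformly close, to a degree that depends on the derivatives of the data.

To our knowledge, no stability result for (1.1) has covered spatial oscillations of large amplitude, or discontinuous distributions even of small amplitude. This paper covers both.

### 1.3. Notations

- $C$ and $c$ are positive constants that may depend on the exponent $\beta$ below. Other dependence is shown by subscripts.
- $\|\cdot\|_q$ is the $L^q$ norm in all the variables present other than $t$. We write $|\cdot|_2$ for the norm of $L^2(\mathbb R^3_p)$, $\langle g,h\rangle=\int gh\,dp$ without complex conjugation, and $\mathbb B_R=\{|p|\le R\}$.
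- $g_k$, $k\in\mathbb Z^3$, are the Fourier coefficients in $x$. We put $\omega=k/|k|$, $\langle k\rangle=(1+|k|^2)^{1/2}$ and $|D|=\sqrt{-\Delta}$. Functions of $\omega$, and $|D|^{-1}$, act as Fourier multipliers that vanish at $k=0$. For a vector field $v$, $v_\perp$ is its divergence-free part of mean zero.
- $\Delta_l$, $l\ge0$, are the inhomogeneous Littlewood–Paley projections, and $\|g\|_{\mathcal B}=\sum_l\|\Delta_lg\|_\infty$.
- $U=(E,B)$, $\mathcal F=E+\hat p\times B$, $\mathcal T=\partial_t+\hat p\cdot\nabla_x$, $\mathcal T_\pm=\mathcal T\pm\mathcal F\cdot\nabla_p$ and $\Omega=p_0\nabla_p$.
- For a pair $g=(g_+,g_-)$ we set $g^{\rm s}=g_++g_-$ and $g^{\rm d}=g_+-g_-$.

### 1.4. Main results

Let $J=e^{-p_0}/\int e^{-q_0}dq$ be the Jüttner equilibrium. Write $F_\pm=J+\sqrt Jf_\pm$ and

$$
\Gamma(g,h)=J^{-1/2}Q(\sqrt Jg,\sqrt Jh),\qquad L_\pm f=-2\Gamma(f_\pm,\sqrt J)-\Gamma(\sqrt J,f^{\rm s}).
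$$

The kinetic equations become

$$
\mathcal T_\pm f_\pm\mp\tfrac12(\hat p\cdot E)f_\pm+L_\pm f=\pm\sqrt J\,\hat p\cdot E+\Gamma(f_\pm,f^{\rm s}).\tag{1.3}
$$

We assume that the conserved quantities are those of the state $(J,J,0,0)$:

$$
\iint(F_\pm-J)\,dp\,dx=0,\qquad\int B\,dx=0,\tag{1.4}
$$

$$
\iint p\sqrt Jf^{\rm s}\,dp\,dx+\int E\times B\,dx=0,\qquad \iint p_0\sqrt Jf^{\rm s}\,dp\,dx+\frac12\int|U|^2dx=0 .\tag{1.5}
$$

Fix $\beta>3/2$ and let $w=p_0^\beta$, $W=wJ^{-1/2}$. Define the relative entropy and a higher norm by

$$
\mathcal H(F)=\sum_\pm\iint\Big(F_\pm\ln\frac{F_\pm}J-F_\pm+J\Big)dp\,dx,\qquad 
\Lambda(t)=\|W\nabla_xF(t)\|_\infty+\|W\Omega F(t)\|_\infty+\|U(t)\|_{H^2}.
$$

A *bounded solution* is a distributional solution for which $(f,U)$ is weakly continuous in time with values in $L^2$, and $\|wf(t)\|_\infty+\|U(t)\|_{H^1}$ is locally bounded.

**Theorem 1.1.** *There is $\lambda>0$ such that for every $M\ge1$ there are $\varepsilon_0>0$ and $C_M$, depending only on $M$ and $\beta$, with the following property. Let $F_{\pm,0}=J+\sqrt Jf_{\pm,0}\ge0$ and $U_0=(E_0,B_0)$ satisfy $\nabla\cdot E_0=\rho_0$, $\nabla\cdot B_0=0$, (1.4), (1.5) and*

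$$
\|wf_0\|_\infty\le M,\qquad \mathcal H(F_0)+\|U_0\|_{H^1}^2\le\varepsilon_0 .\tag{1.6}
$$

*(i) The system (1.1) has a global bounded solution with $F_\pm\ge0$ that satisfies (1.4) and (1.5) at all times. With $\varepsilon=\|f_0\|_2+\|U_0\|_{H^1}$, one has for all $t\ge0$*

$$
\|wf(t)\|_\infty\le C_M\big(e^{-\lambda t}+\varepsilon(1+t)^{-1/4}\big),\tag{1.7}
$$

$$
(1+t)^{1/2}\big(\|f(t)\|_2+\|U(t)\|_2\big)+\|U(t)\|_{H^1}\le C_M\varepsilon .\tag{1.8}
$$

*(ii) If in addition $\Lambda(0)<\infty$, this is the only bounded solution with these data, and*

$$
\ln\big(e+\Lambda(t)\big)\le C_Me^{C_Mt}\ln\big(e+\Lambda(0)\big).\tag{1.9}
$$

**Remark 1.2.** Take $F_{\pm,0}=n_\pm(x)\tilde J(p)$, $E_0=\nabla\Delta^{-1}(n_+-n_-)$ and $B_0=0$. Here $0\le n_\pm\le M'$ have average one, and $\tilde J$ is the Jüttner distribution of unit mass whose temperature, close to one, is fixed by (1.5). Then (1.6) holds with $M=CM'$ once $\|n_\pm-1\|_1$ is small in terms of $M'$. Thus jumps, vacuum regions and charge densities of size $M'$ are allowed. In general the initial field may also be unbounded, since $H^1\not\subset L^\infty$.

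**Remark 1.3.** The threshold $\varepsilon_0$ is independent of $\Lambda(0)$. We do not claim uniqueness when $\Lambda(0)=\infty$.

### 1.5. Main difficulties and strategy of the proof

As in [7, 9], we want to turn smallness in $L^2$ into pointwise smallness of momentum averages. This is usually done by the change of variables $p\mapsto X(s;t,x,p)$, which requires a Lipschitz force. Here the field is controlled only in $H^1$. Even this gain of one derivative relies on particles being slower than light, the mechanism of Glassey–Strauss [10] and Bouchut–Golse–Pallard [1]. Lemma 2.5 shows that, from every point $x$, the change of variables remains valid outside a small set of momenta. Its proof combines a stopping-time argument with maximal functions along trajectories, a tool of Crippa–De Lellis [4].

The weighted $L^\infty$ bound also requires control of the work done by the field along every trajectory, uniformly in the momentum. Transversality of light waves provides this (Lemma 2.3).

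A wave of frequency $k$ survives for a time of order $|k|^2$. To keep the field small in $H^1$ we need $Uf\in L^1_tL^2_{x,p}$, and the available decay leaves no margin. We therefore write $f_\pm=\tilde f_\pm\pm\phi$, where $\phi$ is an explicit wave one derivative smoother than $U$. The remainder $\tilde f$ is square integrable in time with values in $L^\infty$. The product $U\phi$ is handled by Strichartz estimates with opposite time weights on its two factors.

Finally, the derivatives of $F$ are controlled by a logarithmic estimate for the field, a device used in [10] and, with collisions, in [16]. Since $\nabla U$ is not bounded, we first remove it from the differentiated equation by modifying $\nabla_x$. Modified vector fields were used for other purposes in Vlasov equations in [22].

### 1.6. Organization of the paper

Section 2 collects estimates on waves, characteristics and collisions. Section 3 constructs local solutions of a truncated system. For these solutions we prove the $L^\infty$ bound in Section 4, decay in Section 5 and the derivative bound in Section 6. Section 7 removes the truncation and proves uniqueness.

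## 2. Preliminaries

The measure $d\Sigma_p$ is symmetric in $(p',q')$, so $\Gamma_{\rm gain}(g,h)=\int\sqrt{J(q)}\,g(p')h(q')\,d\Sigma_p$ is symmetric in $(g,h)$. Thus $L_\pm f=\nu f_\pm-K_\pm f$, where

$$
\nu(p)=2\int J(q)\,d\Sigma_p,\qquad K_\pm f=2\Gamma_{\rm gain}(\sqrt J,f_\pm)+\Gamma(\sqrt J,f^{\rm s}).
$$

Moreover $(Lf)^{\rm s}=L^{\rm s}f^{\rm s}$ and $(Lf)^{\rm d}=L^{\rm d}f^{\rm d}$, with

$$
L^{\rm s}g=-2\Gamma(g,\sqrt J)-2\Gamma(\sqrt J,g),\qquad L^{\rm d}=\nu-K^{\rm d},\qquad K^{\rm d}g=2\Gamma_{\rm gain}(\sqrt J,g).
$$

We recall the standard properties of the linearized operator.

**Lemma 2.1** ([11], [14, Section 4]). *There is $\nu_1>0$ with $2\nu_1\le\nu\le C$. The operators $L^{\rm s}$ and $L^{\rm d}$ are bounded, self-adjoint and nonnegative on $L^2_p$. Their null spaces are $\operatorname{span}\{1,p_1,p_2,p_3,p_0\}\sqrt J$ and $\operatorname{span}\{\sqrt J\}$ respectively. Each is bounded below by a positive constant on the orthogonal complement of its null space.*

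Throughout, $\lambda=\nu_1/8$.

**Lemma 2.2.** *If $\|wf_0\|_\infty\le M$, then $\|f_0\|_2^2\le C_RM\,\mathcal H(F_0)+CM^2R^{3-2\beta}$ for all $R\ge1$.*

*Proof.* Taylor's formula gives $F\ln(F/J)-F+J\ge f^2/(2+2|f|J^{-1/2})$. Use this for $|p|\le R$, and $|f_0|\le M/w$ for $|p|>R$. ∎

### 2.1. The wave equation on the torus

For a smooth function $a$ on $\mathbb S^2$, Young's and Bernstein's inequalities give

$$
\|a(\omega)g\|_{\mathcal B}\le C\|a\|_{C^4}\|g\|_{\mathcal B},\qquad \||D|^{-1}g\|_{\mathcal B}\le C\|g\|_4 .\tag{2.1}
$$

**Lemma 2.3.** *Let $I=[t_0,t_1]$ have length at most $2$, and let $\sigma=\pm1$. Let $u$ be smooth in $x$, of mean zero, and solve $(\partial_t-i\sigma|D|)u=g$. Put $[u]_s=\|u(t_0)\|_{H^s}+\int_I\|g\|_{H^s}dt$. Then*

$$
\|u\|_{L^4(I\times\mathbb T^3)}\le C[u]_{1/2},\tag{2.2}
$$

$$
\|\Delta_lu\|_{L^2(I;L^\infty)}\le C\sqrt{1+l}\;[\Delta_lu]_1 .\tag{2.3}
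$$

*For every $C^1$ curve with $\dot X=\hat P$,*

$$
\|P_0^{-1}u(t,X(t))\|_{L^2(I)}\le C[u]_1 .\tag{2.4}
$$

*If $u$ is a divergence-free vector field, then also*

$$
\|\hat P\cdot u(t,X(t))\|_{L^2(I)}\le C[u]_1 .\tag{2.5}
$$

*Estimates (2.2) and (2.4) hold for Hilbert-space-valued $u$ as well.*

*Proof.* By Duhamel's formula we may take $g=0$. For $|t|\le2$, the kernel of $e^{it|D|}$ localized at frequency $2^l$ is bounded by $C2^{3l}(1+2^l|t|)^{-1}$. The time integral of this bound is at most $C(1+l)2^{2l}$, so the $TT^*$ argument gives (2.3).

For the other estimates, multiply the Cauchy data $(u,\partial_tu)(t_0)$ by a cutoff equal to one on a large ball of fixed radius. By finite speed of propagation we may then regard $u$ as a solution of the wave equation on $\mathbb R^3$. For (2.5), write $u=\nabla\times v$ and cut off the data of $v$ instead, which preserves $\nabla\cdot u=0$. Now (2.2) is Strichartz's inequality [24].

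Polar coordinates in frequency and the one-dimensional Plancherel theorem give

$$
u(t,x)=\sum_\pm\int_{\mathbb S^2}v_\pm(x\cdot\omega\pm t,\omega)\,d\omega,\qquad \|v_\pm\|_{L^2(\mathbb R\times\mathbb S^2)}\le C[u]_1 .
$$

In the divergence-free case $v_\pm\cdot\omega=0$, so $|\hat P\cdot v_\pm|\le|\hat P\times\omega||v_\pm|$. Moreover

$$
P_0^{-2}+|\hat P\times\omega|^2=1-(\hat P\cdot\omega)^2\le2(1\pm\hat P\cdot\omega)=2\Big|\frac d{dt}(X\cdot\omega\pm t)\Big| .
$$

The Cauchy–Schwarz inequality in $\omega$ and the monotone change of variables $t\mapsto X(t)\cdot\omega\pm t$ prove (2.4) and (2.5). (A related change of variables on light cones is due to Pallard [21].) The last assertion follows by expansion in an orthonormal basis and Minkowski's inequality. ∎

The following vector-valued multiplier will appear repeatedly:

$$
\mu^\sigma(p,\omega)=\frac{\hat p-(\hat p\cdot\omega)\omega}{1+\sigma\hat p\cdot\omega},\qquad\sigma=\pm1 .
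$$

Since $1+\sigma\hat p\cdot\omega\ge\frac12p_0^{-2}$, each of its derivatives grows at most polynomially in $p_0$. In Section 6 we need a sharper bound.

**Lemma 2.4.** *For every $p$ and every function $g(x)$, one has $\|\mu^\sigma g\|_{L^\infty_x}+\|(\nabla_p\mu^\sigma)g\|_{L^\infty_x}\le Cp_0\|g\|_{\mathcal B}$.*

*Proof.* Put $\omega=\xi/|\xi|$ and localize both symbols smoothly to $|\xi|\sim1$. By scaling and periodization, it suffices to bound their inverse Fourier transforms in $L^1(\mathbb R^3)$ by $Cp_0$. We may assume $|p|\ge1$ and $\sigma p=-|p|e_3$. Outside a fixed neighbourhood of $\omega=e_3$ the symbols are uniformly smooth.

In that neighbourhood write $\xi=(\xi',\xi_3)$ and $\vartheta=p_0^{-1}+|\xi'|$. Say that $a$ has order $m$ if $|\partial_{\xi'}^\alpha\partial_{\xi_3}^la|\le C_{\alpha,l}\vartheta^{m-|\alpha|}$ for all $\alpha,l$. The denominator

$$
1+\sigma\hat p\cdot\omega=(1-|\hat p|)+|\hat p|(1-\omega_3)
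$$

has order $2$ and is at least $c\vartheta^2$. The vector $v=\omega+\sigma\hat p$ has order $1$, and hence so do

$$
\hat p-(\hat p\cdot\omega)\omega=\sigma\big(v-(v\cdot\omega)\omega\big),\qquad \Omega(\hat p\cdot\omega)=v-\sigma\hat p\,(1+\sigma\hat p\cdot\omega).
$$

Applying $\Omega$ to the numerator gives a symbol of order $0$. Therefore $\mu^\sigma$ has order $-1$ and $\Omega\mu^\sigma$ has order $-2$. As $p_0^{-1}\le\vartheta$, $\nabla_p\mu^\sigma$ has order $-1$.

Split a symbol of order $-1$ into pieces supported where $\vartheta\sim2^mp_0^{-1}$, $m\ge0$. After a dilation in $\xi'$, each piece is $2^{-m}p_0$ times a uniformly smooth function with bounded support. Its inverse Fourier transform thus has $L^1$ norm at most $C2^{-m}p_0$. Summing in $m$ completes the proof. ∎

### 2.2. Characteristics

For a field $U\in C([0,T];C^\infty(\mathbb T^3))$ and either sign, let $(X,P)(s)=(X,P)(s;t,x,p)$ solve

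$$
\dot X=\hat P,\qquad\dot P=\pm\mathcal F(s,X,P),\qquad(X,P)(t)=(x,p).
$$

Put $\theta(\tau)=(1+\tau^{-3/4})e^{-\nu_1\tau/2}$.

**Lemma 2.5.** *For $R\ge1$ and $\eta>0$ there is $\delta_{R,\eta}>0$ with the following property. If $\sup_{[0,T]}\|U\|_{H^1}\le\delta_{R,\eta}$, then for all $0\le s<t\le T$, all $x$, and all continuous $\varphi\ge0$ on $\mathbb T^3$,*

$$
e^{-\nu_1(t-s)}\int_{\mathbb B_R}\varphi\big(X(s;t,x,p)\big)\,dp\le\theta(t-s)\big(\eta\|\varphi\|_\infty+C_{R,\eta}\|\varphi\|_2\big).\tag{2.6}
$$

*Proof.* Choose $\tau_*$ with $e^{-\nu_1\tau_*/2}|\mathbb B_R|\le\eta$. The claim is trivial for $t-s\ge\tau_*$, so we consider only $\tau=t-s\le\tau_*$. We lift the trajectories to $\mathbb R^3$.

*Step 1.* Let $\mathcal M$ be a suitable constant multiple of the Hardy–Littlewood maximal function of $|\nabla_xU|$. At each time (see [4]),

$$
|U(y)-U(y')|\le|y-y'|\big(\mathcal M(y)+\mathcal M(y')\big),\qquad\|\mathcal M\|_2\le C\|U\|_{H^1}.
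$$

For $\kappa\le1/2$ to be chosen, set

$$
\alpha(\tau,p)=\int_0^\tau\big(|U|+\tau'\mathcal M\big)\big(t-\tau',X(t-\tau')\big)\,d\tau',\qquad G_\tau=\{p\in\mathbb B_R:\alpha(\tau,p)\le\kappa\}.
$$

For $p\in G_\tau$ we have $|P|\le R+1$ on $[t-\tau,t]$. The velocity $V=\hat P$ satisfies

$$
\dot V=\pm\sqrt{1-|V|^2}\,\big(E+V\times B-(V\cdot E)V\big).
$$

Hence the trajectories issued from $p,p'\in G_\tau$ obey

$$
|\dot V-\dot V'|\le C_R\Big(|U(X)|\,|V-V'|+\big(\mathcal M(X)+\mathcal M(X')\big)|X-X'|\Big).
$$

Let $d=\sup_{[t-\tau,t]}|V-V'|$. Both trajectories pass through $x$ at time $t$, so $|X-X'|(t-\tau')\le\tau'd$. Consequently

$$
|(V-V')-(\hat p-\hat p')|\le2C_R\kappa d\quad\text{on }[t-\tau,t].
$$

Fix $\kappa$ with $2C_R\kappa\le1/3$. Then $d\le\frac32|\hat p-\hat p'|$, and the left side is at most $\frac12|\hat p-\hat p'|$. Integrating in time gives

$$
|X-X'|(t-\tau)\ge\tfrac\tau2|\hat p-\hat p'|\ge c_R\tau|p-p'| .
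$$

The image of Lebesgue measure on $G_\tau$ under $p\mapsto X(t-\tau)$ therefore has density at most $C_R\tau^{-3}$. It is supported in $\{|y-x|\le\tau\}$. By Hölder's inequality,

$$
\int_{G_\tau}\varphi\big(X(t-\tau)\big)\,dp\le C_{R,\eta}\,\tau^{-3/q}\|\varphi\|_q,\qquad1\le q<\infty,\tag{2.7}
$$

for every Borel function $\varphi\ge0$ on $\mathbb T^3$.

*Step 2.* Since $\alpha$ is nondecreasing in $\tau$,

$$
\min\{\alpha(\tau,p),\kappa\}=\int_0^\tau\mathbf 1_{G_{\tau'}}(p)\,\partial_{\tau'}\alpha(\tau',p)\,d\tau' .
$$

Integrate over $\mathbb B_R$, and apply (2.7) to $|U|$ with $q=6$ and to $\mathcal M$ with $q=2$. This gives

$$
\kappa\,|\mathbb B_R\setminus G_\tau|\le C_{R,\eta}\int_0^\tau(\tau')^{-1/2}\big(\|U\|_6+\|\mathcal M\|_2\big)(t-\tau')\,d\tau'\le C_{R,\eta}\sup_{[0,T]}\|U\|_{H^1}.
$$

Thus $|\mathbb B_R\setminus G_\tau|\le\eta/2$ if $\delta_{R,\eta}$ is small. On $G_\tau$ we use (2.7) with $q=4$, the bound $\|\varphi\|_4\le\|\varphi\|_\infty^{1/2}\|\varphi\|_2^{1/2}$ and Young's inequality. This proves (2.6). ∎

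### 2.3. Estimates on the collision operator

**Lemma 2.6.** *For functions of $p$ and any $\gamma>1$,*

$$
\|p_0^{\gamma+1}\Gamma_{\rm gain}(g,h)\|_\infty+\|p_0^\gamma\Gamma_{\rm loss}(g,h)\|_\infty\le C_\gamma\|p_0^\gamma g\|_\infty\|p_0^\gamma h\|_\infty,\tag{2.8}
$$

$$
|\Gamma(g,h)|_2\le C|g|_2|h|_2 .\tag{2.9}
$$

*For every $\eta>0$ there is $R$ such that*

$$
\|w\Gamma_{\rm gain}(g,h)\|_\infty+\|w\Gamma_{\rm loss}(g,h)\|_\infty\le\|wg\|_\infty\big(\eta\|wh\|_\infty+C_\eta\|h\|_{L^1(\mathbb B_R)}\big).\tag{2.10}
$$

*Finally, $Q_{\rm gain}$, $Q_{\rm loss}$ and $Q$ all satisfy the identity (cf. [3])*

$$
\Omega_iQ(F,G)=Q(\Omega_iF,G)+Q(F,\Omega_iG)-\hat p_i\,Q(F,G).\tag{2.11}
$$

*Proof.* Integration in the centre-of-momentum frame shows that the $q$-marginal of $d\Sigma_p$ is

$$
2\pi\frac{\sqrt{\mathsf s(\mathsf s-4)}}{p_0q_0}\,dq\le8\pi\,dq .
$$

This gives all the bounds on the loss term. It also gives $|\Gamma_{\rm gain}(g,h)|^2\le C\int|g(p')h(q')|^2d\Sigma_p$. Since $dp\,d\Sigma_p$ is invariant under $(p,q)\leftrightarrow(p',q')$, (2.9) follows.

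For $a\ne0$, bipolar coordinates show that $y\mapsto(y_0,(y-a)_0)$ maps the measure $dy/(y_0(y-a)_0)$ to $2\pi/|a|$ times Lebesgue measure on a subset of $[1,\infty)^2$. Apply this first to $y=p'$ with $q$ fixed, and then to $y=q$ with $q'$ fixed. For $\varphi\ge0$ we obtain

$$
\int\sqrt{J(q)}\,\varphi(p_0')\,d\Sigma_p\le C\int\frac{\sqrt{J(q)}}{|p+q|}\,dq\int_1^\infty\varphi\le\frac C{p_0}\int_1^\infty\varphi,
$$

$$
\int\sqrt{J(q)}\,|h(q')|\,d\Sigma_p\le C\int\frac{|h(q')|}{q_0'\,|p-q'|}\,dq' .
$$

As $p_0\le p_0'+q_0'$, we have $(p_0/p_0'q_0')^\gamma\le C_\gamma\big((p_0')^{-\gamma}+(q_0')^{-\gamma}\big)$. The first bound therefore gives (2.8), which in turn gives (2.10) for large $|p|$. For $p$ in a bounded set we use the second bound. There the regions $|q'|>R$ and $|p-q'|<1/R$ contribute $o(1)\|wh\|_\infty$ as $R\to\infty$, and (2.10) follows.

The measure $p_0\,d\Sigma_p$ is Lorentz covariant, and $\Omega_i$ generates the boosts in direction $i$. Differentiating the covariance relation gives (2.11). ∎

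In particular, $\|WQ(F,G)\|_\infty\le C\|WF\|_\infty\|WG\|_\infty$ and $|\Omega\nu|\le C$.

## 3. Local-in-time existence

Let $\Pi=\Pi_n$ be the projection onto the Fourier modes with $\max_i|k_i|\le n$. It is bounded on $L^4(\mathbb T^3)$ uniformly in $n$. We keep the kinetic equations and replace the Maxwell system by

$$
\partial_tE-\nabla\times B=-\Pi j,\quad\partial_tB+\nabla\times E=0,\quad\nabla\cdot E=\Pi\rho,\quad\nabla\cdot B=0,\quad U=\Pi U.\tag{3.1}
$$

**Proposition 3.1 (Local existence).** *Let $F_{\pm,0}\ge0$ and $U_0$ satisfy the constraints in (3.1), with $\|wf_0\|_\infty+\Lambda(0)<\infty$. Then (1.3), (3.1) has a solution with $F_\pm\ge0$ on a maximal interval $[0,T_n)$, on which $\|wf\|_\infty$ and $\Lambda$ are finite and continuous. If $T_n<\infty$, then $\|wf\|_\infty$ is unbounded. The left sides of (1.4) and (1.5) are constant in time.*

*Proof.* Write $Q_\pm=Q(F_\pm,F_++F_-)$. Differentiating (1.1) in $x_i$ gives

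$$
\mathcal T_\pm\partial_iF_\pm=\partial_iQ_\pm\mp p_0^{-1}\partial_i\mathcal F\cdot\Omega F_\pm .\tag{3.2}
$$

Similarly,

$$
\mathcal T_\pm\Omega_iF_\pm=\Omega_iQ_\pm-\Omega_i\hat p\cdot\nabla_xF_\pm\pm\big((\hat p\cdot E)\partial_{p_i}-\Omega_i\mathcal F\cdot\nabla_p\big)F_\pm .
$$

By Lemma 2.6, therefore,

$$
\|W\mathcal T_\pm\Omega F_\pm\|_\infty\le C\|W\nabla_xF\|_\infty+C\big(\|WF\|_\infty+\|U\|_\infty\big)\big(\|WF\|_\infty+\|W\Omega F\|_\infty\big).\tag{3.3}
$$

Note also that $|\mathcal T_\pm W|\le C|E|W$.

Start from $F^0_\pm=J$. Given $F^m$, let $U^m$ solve the evolution equations in (3.1) with the current of $F^m$ and data $U_0$. Let $F^{m+1}$ solve

$$
\mathcal T_\pm F^{m+1}_\pm+Q_{\rm loss}(F^{m+1}_\pm,F^m_++F^m_-)=Q_{\rm gain}(F^m_\pm,F^m_++F^m_-)
$$

with field $U^m$ and data $F_0$. The iterates are nonnegative. All norms of $U^m$ are equivalent, because $n$ is fixed. Integration along characteristics bounds $\|WF^m\|_\infty$ on a time interval depending only on $n$, $\|WF_0\|_\infty$ and $\|U_0\|_2$.

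The analogues of (3.2) and (3.3) are linear in the first derivatives, so they bound $W\nabla_xF^m$ and $W\Omega F^m$ on the same interval. Then $d_m(t)=\sup_{[0,t]}\|W(F^{m+1}-F^m)\|_\infty$ satisfies $d_m(t)\le C\int_0^td_{m-1}$, and the iterates converge. This proves existence and the continuation criterion. Continuity of the norms follows by integrating (1.1), (3.2) and (3.3) along characteristics in both time directions.

The constraints persist because $\partial_t\rho+\nabla\cdot j=0$. The usual proof of the conservation laws applies, since $\Pi$ is self-adjoint and $U=\Pi U$. ∎

## 4. Uniform $L^\infty$-estimate

In Sections 4–6 we fix a solution from Proposition 3.1 on an interval $[0,T]$. We assume that $\|wf_0\|_\infty\le M$, that (1.4) holds, and that the left sides of (1.5) have size at most $\iota$. Put

$$
\mathcal E=\|f\|_2^2+\|U\|_2^2,\qquad\mathcal D=\|f\|_2^2+\|U\|_{H^{-1}}^2,\qquad e_*(t)=\sup_{0\le s\le t}e^{-\lambda(t-s)}\sqrt{\mathcal E(s)},
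$$

$$
\mathcal X^2=\sup_{[0,T]}\Big((1+t)\mathcal E+\|U\|_{H^1}^2\Big)+\int_0^T\Big(\mathcal E+(1+t)\mathcal D+(1+t)^{-1/2}\|U\|_{H^{1/2}}^2\Big)dt .
$$

We make the *a priori* assumption

$$
\sup_{[0,T]}\|wf\|_\infty\le A,\qquad\mathcal X\le\delta\le1.\tag{4.1}
$$

Here $A\ge M$ will be chosen in terms of $M$, and then $\delta$ in terms of $A$ and $M$. No constant below depends on $n$, $T$, $\iota$, $\delta$ or $\Lambda(0)$.

### 4.1. Decomposition of the field

Collect the nonlinear terms of (1.3) in

$$
N_\pm=\Gamma(f_\pm,f^{\rm s})\mp\mathcal F\cdot\nabla_pf_\pm\pm\tfrac12(\hat p\cdot E)f_\pm .
$$

Let $\mathcal N_k=|(U\otimes f)_k|_2+\sum_\pm|\Gamma(f_\pm,f^{\rm s})_k|_2$ and $\mathcal N=\|\mathcal N_k\|_{\ell^2}$. Since $\nabla_p\cdot\mathcal F=0$, integration by parts and (2.9) give

$$
|\langle N_{\pm,k},\psi\rangle|\le C\mathcal N_k\|\psi\|_{H^1_p},\qquad\mathcal N\le C_A\sqrt{\mathcal E}.\tag{4.2}
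$$

The sum and the difference satisfy

$$
\mathcal Tf^{\rm s}+L^{\rm s}f^{\rm s}=N^{\rm s},\qquad\mathcal Tf^{\rm d}+L^{\rm d}f^{\rm d}=2\sqrt J\,\hat p\cdot E+N^{\rm d}.\tag{4.3}
$$

For $\sigma=\pm1$ let $a^\sigma=E_\perp+\sigma\,\omega\times B$. By (3.1),

$$
(\partial_t-i\sigma|D|)a^\sigma=-\Pi j_\perp,\qquad E_\perp=\frac12\sum_\sigma a^\sigma,\qquad B=-\frac12\sum_\sigma\sigma\,\omega\times a^\sigma .\tag{4.4}
$$

We use the identity $\mathcal T=(\partial_t-i\sigma|D|)+i\sigma|D|(1+\sigma\hat p\cdot\omega)$ to cancel the current. Define

$$
c^\sigma=\frac{\Pi}{i\sigma|D|}\int\mu^\sigma\sqrt Jf^{\rm d}\,dp,\qquad u^\sigma=a^\sigma-c^\sigma .
$$

Then $u^\sigma$ is divergence free, and

$$
(\partial_t-i\sigma|D|)u^\sigma=g^\sigma:=-\frac{\Pi}{i\sigma|D|}\int\mu^\sigma\sqrt J\;\mathcal Tf^{\rm d}\,dp .\tag{4.5}
$$

Set $U^{\rm w}=\frac12\sum_\sigma(u^\sigma,-\sigma\omega\times u^\sigma)$ and $U^{\rm c}=U-U^{\rm w}$. The part $U^{\rm c}$ consists of the terms $c^\sigma$ and $\omega\times c^\sigma$, the Coulomb field $\nabla\Delta^{-1}\Pi\rho$, and the mean of $E$.

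**Lemma 4.1.** *Under (4.1),*

$$
\|c^\sigma\|_{H^1}+\|U^{\rm c}\|_{H^1}+\|g^\sigma\|_{H^1}\le C_A\sqrt{\mathcal E},\qquad\|U^{\rm c}\|_{\mathcal B}\le C_A\delta^{1/2}.\tag{4.6}
$$

*On every interval $I\subset[0,T]$ of length at most $2$ we have $[u^\sigma]_1\le C_A\delta$, and along every characteristic*

$$
\|\hat P\cdot E\|_{L^2(I)}+\|P_0^{-1}U\|_{L^2(I)}\le C_A\delta^{1/2}.\tag{4.7}
$$

*Proof.* The function $\mu^\sigma\sqrt J$ is bounded in $H^1_p$ uniformly in $\omega$. By (4.2) and (4.3),

$$
|k||c_k^\sigma|\le C|f_k|_2,\qquad|k||g^\sigma_k|\le C\big(|f_k|_2+|E_k|+\mathcal N_k\big).\tag{4.8}
$$

This gives the first bound. By (2.1), $\|U^{\rm c}\|_{\mathcal B}\le C(\|f\|_4+\|U\|_2)\le C_A\delta^{1/2}$. The bound on $[u^\sigma]_1$ follows from (4.1) and (4.6). Applying (2.4) and (2.5) to $U^{\rm w}$ gives (4.7). ∎

### 4.2. The corrector

Define

$$
\phi=\sqrt J\sum_\sigma\frac{\mu^\sigma\cdot a^\sigma}{2i\sigma|D|},\qquad r=\sqrt J\,\hat p\cdot(E-E_\perp)+\sqrt J\sum_\sigma\frac{\mu^\sigma\cdot\Pi j}{2i\sigma|D|} .
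$$

By (4.4), $\mathcal T\phi=\sqrt J\,\hat p\cdot E-r$.

Let $\Psi(t,x)=\|p_0^{\beta+2}\phi(t,x,\cdot)\|_{H^3_p}$, so that $p_0^{\beta+2}(|\phi|+|\nabla_p\phi|)\le C\Psi$. The Fourier coefficients of $p_0^{\beta+2}\phi$ are bounded in $H^3_p$ by $C|k|^{-1}|U_k|$. Hence

$$
\|\Psi\|_6\le C\|U\|_2,\qquad\|\Psi\|_\infty\le C\|U\|_2^{1/2}\|U\|_{H^1}^{1/2}.\tag{4.9}
$$

By (4.4), $p_0^{\beta+2}\phi$ is a sum of two $H^3_p$-valued half waves whose sources have $H^1_x$ norm at most $C\|f\|_2$. On an interval $I=[t_0,t_1]$ of length at most $2$, Lemma 2.3 gives

$$
\|\Psi\|_{L^4(I\times\mathbb T^3)}\le C\Big(\|U(t_0)\|_{H^{-1/2}}+\int_I\|f\|_2\Big),\qquad\|P_0^{-1}\Psi(s,X(s))\|_{L^2(I)}\le C\sup_I\sqrt{\mathcal E}.\tag{4.10}
$$

Now set

$$
\tilde f_\pm=f_\pm\mp\phi,\qquad h=w\tilde f,\qquad h_*(t)=\|h(t)\|_\infty .
$$

Then $\tilde f^{\rm s}=f^{\rm s}$, $\|\tilde f\|_2\le C\sqrt{\mathcal E}$, and $|h_*-\|wf\|_\infty|\le C\delta$. By (2.1) and (4.9), for every $\eta>0$,

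$$
\|wr\|_\infty\le C\big(\|\tilde f\|_4+\|U\|_2\big)\le\eta h_*+C_\eta\sqrt{\mathcal E}.\tag{4.11}
$$

### 4.3. Uniform $L^\infty$-bound

**Proposition 4.2.** *There is $A_0\ge M$, depending on $M$ but not on $A$, such that under (4.1), with $\delta$ small in terms of $A$ and $M$,*

$$
h_*(t)\le A_0e^{-\lambda t}+C_Ae_*(t),\qquad0\le t\le T.\tag{4.12}
$$

*Proof.* We write $*$ for convolution on $[0,t]$. Since $e_*(s)\le e^{\lambda(t-s)}e_*(t)$ for $s\le t$, we have $\theta*e_*\le Ce_*$.

*Step 1. Mild formulation.* Substituting $f_\pm=\tilde f_\pm\pm\phi$ in (1.3) gives

$$
\mathcal T_\pm h_\pm+\Big[\nu\mp\Big(\frac12+\frac\beta{p_0}\Big)\hat p\cdot E\Big]h_\pm=w\big(\mathcal C_\pm\tilde f\pm r+\mathcal R_\pm\big),
$$

where

$$
\mathcal C_\pm g=K_\pm g+\Gamma(f_\pm,g^{\rm s}),\qquad\mathcal R_\pm=\mp L^{\rm d}\phi-\mathcal F\cdot\nabla_p\phi+\tfrac12(\hat p\cdot E)\phi .
$$

By Lemma 2.6, at each $(t,x)$ the linear operator $\mathcal C$ satisfies

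$$
\|w\mathcal Cg\|_{L^\infty_p}\le C(1+h_*)\|wg\|_{L^\infty_p},\tag{4.13}
$$

$$
\|w\mathcal Cg\|_{L^\infty_p}\le\eta\|wg\|_{L^\infty_p}+C_{A,\eta}\|g\|_{L^1(\mathbb B_R)},\qquad R=R(A,\eta).\tag{4.14}
$$

By (4.7), for small $\delta$ the integrating factor between times $s$ and $t$ is at most $2e^{-\nu_1(t-s)}$ on every characteristic.

By (2.8) with $\gamma=\beta+2$, we have $w|\mathcal R_\pm|\le Cp_0^{-2}\Psi(1+|U|)$. By (4.7) and (4.10), its integral along a characteristic over an interval $I$ of length at most one is bounded by $C\sup_I\sqrt{\mathcal E}$.

Write $h=h^0+h^1$, where $h^0$ is the contribution of the initial data to Duhamel's formula. Then $\|h^0(t)\|_\infty\le CMe^{-\nu_1t}$, and

$$
|h^1_\pm(t,x,p)|\le2\int_0^te^{-\nu_1(t-s)}\big(|w\mathcal C_\pm\tilde f|+|wr|\big)(s,X(s),P(s))\,ds+Ce_*(t).\tag{4.15}
$$

*Step 2. $L^\infty_xL^1_p$-estimate.* We claim that for all $R\ge1$ and $\eta_1>0$, if $\delta$ is small in terms of $A,R,\eta_1$, then

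$$
\sup_x\int_{\mathbb B_R}|h^1(t,x,p)|\,dp\le\eta_1(\theta*h_*)(t)+C_{A,R,\eta_1}e_*(t).\tag{4.16}
$$

For any $\eta'>0$, (4.11) and (4.14) give an $R'$ such that

$$
\big(|w\mathcal C\tilde f|+|wr|\big)(s,y,\cdot)\le\eta'h_*(s)+C_{A,\eta'}\big(\varphi(s,y)+\sqrt{\mathcal E(s)}\big),\qquad\varphi=\int_{\mathbb B_{R'}}|\tilde f|\,dq .
$$

Here $\|\varphi\|_\infty\le C_{R'}h_*$ and $\|\varphi\|_2\le C_{R'}\sqrt{\mathcal E}$. Insert this in (4.15) and integrate over $\mathbb B_R$. First choose $\eta'$ so that $\eta'|\mathbb B_R|$ is small compared with $\eta_1$. Then apply Lemma 2.5 to $\varphi(s,\cdot)$, with a parameter $\eta''$ such that $C_{A,\eta'}C_{R'}\eta''$ is small compared with $\eta_1$. This proves (4.16).

*Step 3. Conclusion.* In (4.15) split $\tilde f=h^0/w+h^1/w$. Apply (4.13) to the first part, and (4.14) and (4.16) to the second. Together with (4.11), this gives, for $\eta\le1$,

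$$
\|w\mathcal C\tilde f\|_\infty+\|wr\|_\infty\le CMe^{-\nu_1s}(1+h_*)+C\eta h_*+C_{A,\eta}\,\eta_1\,\theta*h_*+C_{A,\eta,\eta_1}e_*
$$

at time $s$. The convolution of $e^{-\nu_1\tau}$ with $\theta$ is at most $Ce^{-\nu_1\tau/2}$. Choosing first $\eta$ and then $\eta_1$ small, we obtain $h_*\le b+y$, where

$$
b(t)=CM(1+t)e^{-\nu_1t}+C_Ae_*(t),\qquad y(t)=\int_0^te^{-\nu_1(t-s)/2}\Big(CMe^{-\nu_1s}+\frac{\nu_1}4\Big)h_*(s)\,ds .
$$

Hence $y'\le(CMe^{-\nu_1t}-\nu_1/4)y+CMb$. Gronwall's inequality gives $y(t)\le CMe^{CM}\int_0^te^{-\nu_1(t-s)/4}b(s)\,ds$. This is (4.12), with $A_0=CM^2e^{CM}$. ∎

From now on $A=A_0+2$, so constants depending on $A$ are written $C_M$. For $\delta$ small in terms of $M$, (4.12) improves the first half of (4.1) to

$$
\sup_{[0,T]}\|wf\|_\infty\le A-1 .\tag{4.17}
$$

## 5. Time decay

### 5.1. Estimate on the hydrodynamic part

The next lemma uses compensating functions in the sense of Kawashima [17] and field functionals of the type used in [8].

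**Lemma 5.1.** *Under (4.1) we have $\mathcal E'\le C_M\mathcal E$. Moreover, there is a functional $\tilde{\mathcal E}$ with $\frac12\mathcal E\le\tilde{\mathcal E}\le2\mathcal E$ such that*

$$
\tilde{\mathcal E}'+c\mathcal D\le C\big(\mathcal N^2+\mathcal E^2+\iota^2\big).\tag{5.1}
$$

*Proof.* Let $\mathbf P$ be the orthogonal projection onto the null space of $L$. Multiply (1.3) by $f_\pm$, integrate, and use (3.1). The terms $\int E\cdot j$ cancel, and

$$
\mathcal E'+c\|(\mathbf I-\mathbf P)f\|_2^2\le C\mathcal N\|f\|_2 .\tag{5.2}
$$

With (4.2) this gives the first claim. Put $\mathcal Q_k=|(\mathbf I-\mathbf P)f_k|_2^2+\mathcal N_k^2$.

*Step 1. The sum.* Let $k\ne0$, and let $\mathsf a$ be multiplication by $\hat p\cdot\omega$. Define $\mathcal V_0=\ker L^{\rm s}$ and $\mathcal V_{m+1}=\{g\in\mathcal V_m:\mathsf ag\in\mathcal V_m\}$. Since $\mathsf a$ has no eigenvectors, these spaces decrease strictly until they reach $\{0\}$.

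Let $\mathsf P_m$ project onto $\mathcal V_m$. The operator $\mathcal S_m=\mathsf P_m\mathsf a-\mathsf a\mathsf P_m$ is skew-adjoint, and

$$
\langle\mathcal S_m\mathsf ag,\bar g\rangle=|(\mathbf I-\mathsf P_m)\mathsf ag|_2^2\qquad\text{for }g\in\mathcal V_m .
$$

This form is nonnegative on $\mathcal V_m$ and vanishes exactly on $\mathcal V_{m+1}$. A nonnegative form becomes positive definite when one adds a small multiple of a form that is positive on its kernel. By downward induction, some combination $\mathcal S$ of the $\mathcal S_m$ satisfies $\operatorname{Re}\langle\mathcal S\mathsf ag,\bar g\rangle\ge c|g|_2^2$ on $\mathcal V_0$. By rotation invariance the constants do not depend on $\omega$. Also, $\mathcal S$ is bounded from $L^2_p$ to $H^1_p$.

By (4.2) and (4.3), the real quantity $I^0_k=-|k|^{-1}\langle i\mathcal Sf_k^{\rm s},\overline{f_k^{\rm s}}\rangle$ therefore satisfies

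$$
\dot I^0_k\le-c|f^{\rm s}_k|_2^2+C\mathcal Q_k .
$$

At $k=0$ we put $I_k^0=0$. There the conservation laws give $|\mathbf Pf_k|_2\le C(\mathcal E+\iota)$, $\rho_k=0$ and $B_k=0$.

*Step 2. The charge and the field.* We have $|j_k|^2\le C\mathcal Q_k$. With $c_1=\frac13\int|\hat p|^2J\,dp$, the moments of (4.3) are

$$
\partial_t\rho_k+ik\cdot j_k=0,\qquad\partial_tj_k+ic_1k\rho_k=2c_1E_k+O\big(\langle k\rangle\mathcal Q_k^{1/2}\big).
$$

Moreover $ik\cdot E_k$ equals either $\rho_k$ or $0$. Define

$$
I^1_k=\frac{\operatorname{Re}(j_k\cdot\overline{ik\rho_k})}{\langle k\rangle^2},\qquad I_k^2=-\frac{\operatorname{Re}(j_k\cdot\overline{E_k})}{\langle k\rangle^2},\qquad I_k^3=-\frac{\operatorname{Re}(E_k\cdot\overline{ik\times B_k})}{\langle k\rangle^4}.
$$

Direct differentiation gives

$$
\begin{aligned}
\dot I^1_k&\le-c|\rho_k|^2+C\mathcal Q_k,\\
\dot I^2_k&\le-c\langle k\rangle^{-2}|E_k|^2+C\big(|\rho_k|^2+\mathcal Q_k\big)+C\langle k\rangle^{-1}|B_k|\mathcal Q_k^{1/2},\\
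\dot I^3_k&\le-c\langle k\rangle^{-2}|B_k|^2+C\langle k\rangle^{-2}|E_k|^2+C\mathcal Q_k .
\end{aligned}
$$

Set $\tilde{\mathcal E}=\mathcal E+\kappa_2\sum_k(I^0_k+I^1_k+\kappa_1I^2_k+\kappa_1^2I^3_k)$. Choose first $\kappa_1$ and then $\kappa_2$ small. Then (5.2) and Young's inequality give (5.1). ∎

### 5.2. Damping of high-frequency waves

We next construct wave amplitudes that satisfy closed scalar equations, forced only by the nonlinear terms. The corresponding eigenvalues in the Newtonian case were studied in [18].

**Lemma 5.2.** *There is $k_0$ such that, for $|k|\ge k_0$,*

$$
|U_k(t)|\le\frac{C}{|k|}\Big(|f_k(t)|_2+e^{-ct/|k|^2}\big(|k||U_k(0)|+|f_k(0)|_2\big)+\int_0^te^{-c(t-s)/|k|^2}\mathcal N_k(s)\,ds\Big).\tag{5.3}
$$

*Proof.* We may assume that the mode $k$ is retained by $\Pi$. Fix $\sigma=\pm1$ and a real unit vector $\mathbf e\perp k$, and let $\chi=(\mathbf e\cdot\hat p)\sqrt J$. We look for $z=i\sigma|k|+\zeta$ with $|\zeta|\le\nu_1$, and a function $\psi(p)$, such that

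$$
(z+i\hat p\cdot k+L^{\rm d})\psi=-\chi,\qquad z+\frac{|k|^2}z=2\langle\psi,\chi\rangle .\tag{5.4}
$$

*Step 1. Solving (5.4).* The first equation is $\psi=m(K^{\rm d}\psi-\chi)$, where $m=(z+i\hat p\cdot k+\nu)^{-1}$ satisfies

$$
|m|\le\frac C{1+|k|p_0^{-2}}\le C\min\Big\{\frac{p_0}{|k|^{1/2}},\frac{p_0^2}{|k|}\Big\},\qquad|\Omega m|\le Cp_0^2|m| .
$$

Let $\|g\|_\star=\|p_0^8g\|_\infty+\|p_0^6\Omega g\|_\infty$. By (2.8) and (2.11),

$$
\|p_0^9K^{\rm d}g\|_\infty+\|p_0^7\Omega K^{\rm d}g\|_\infty\le C\|g\|_\star .
$$

Hence $\|mK^{\rm d}g\|_\star\le C|k|^{-1/2}\|g\|_\star$. For large $|k|$, a Neumann series gives a unique solution $\psi$, continuous in $\zeta$, with $\|\psi\|_\star\le C$. Using the equation once more, now with $|m|\le Cp_0^2/|k|$, we get

$$
\|\psi\|_{H^1_p}\le C|k|^{-1}.
$$

The second equation in (5.4) reads $\zeta=2z(z+i\sigma|k|)^{-1}\langle\psi,\chi\rangle$. Its right side is continuous in $\zeta$ and of size $O(|k|^{-1})$. Brouwer's theorem gives a solution with $|\zeta|\le C|k|^{-1}$.

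*Step 2. The real part of $z$.* By uniqueness, $\psi$ is odd under the reflection $p\mapsto p-2(p\cdot\mathbf e)\mathbf e$. Thus $\langle\psi,\sqrt J\rangle=0$ and $\langle\psi,\hat p\sqrt J\rangle=\langle\psi,\chi\rangle\mathbf e$. Pair the first equation in (5.4) with $\bar\psi$, take real parts, and use the second equation:

$$
\Big(|\psi|_2^2+\frac12+\frac{|k|^2}{2|z|^2}\Big)\operatorname{Re}z=-\langle L^{\rm d}\psi,\bar\psi\rangle\le-c|\psi|_2^2 .
$$

The first equation also gives $|\chi|_2\le C|k||\psi|_2$. Therefore $\operatorname{Re}z\le-c|k|^{-2}$.

*Step 3. The amplitudes.* Define

$$
y=\mathbf e\cdot E_k+\frac{i|k|}z\,\mathbf e\cdot(\omega\times B_k)+\langle\psi,f^{\rm d}_k\rangle .
$$

By (3.1), (4.3) and (5.4), $\dot y=zy+\langle\psi,N^{\rm d}_k\rangle$. By (4.2), the last term is at most $C|k|^{-1}\mathcal N_k$.

Since $i|k|/z=\sigma+O(|k|^{-2})$, the four amplitudes given by $\sigma=\pm1$ and two orthogonal choices of $\mathbf e$ control the transverse part of $U_k$, up to an error $C|k|^{-1}|f_k|_2$. The longitudinal part is at most $|k|^{-1}|\rho_k|$. Duhamel's formula for $y$ now gives (5.3). ∎

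### 5.3. The nonlinear estimate

**Proposition 5.3.** *Let $\bar\varepsilon=\|f_0\|_2+\|U_0\|_{H^1}+(1+T)\iota$. Under (4.1), with $\delta$ small in terms of $M$,*

$$
\mathcal X\le C_M(\bar\varepsilon+\mathcal X^2).\tag{5.5}
$$

*Proof.* *Step 1. Bounds on $\mathcal N$.* Recall that $f_\pm=\tilde f_\pm\pm\phi$ and $f^{\rm s}=\tilde f^{\rm s}$. Since $\beta>3/2$, (2.9) and (4.12) give

$$
\mathcal N\le C\big(h_*\sqrt{\mathcal E}+\|U\Psi\|_2\big)\le C_M\big(e^{-\lambda t}\sqrt{\mathcal E}+\mathcal G\big),\qquad\mathcal G:=e_*^2+\|U\Psi\|_2 .\tag{5.6}
$$

We claim that

$$
\int_0^T\mathcal G\,dt+\Big(\int_0^T(1+t)\mathcal G^2dt\Big)^{1/2}\le C_M\mathcal X^2 .\tag{5.7}
$$

Let $I_m=[m,m+1]\cap[0,T]$ for integers $0\le m\le T$. Since $\mathcal E'\le C_M\mathcal E$, we have $\sup_{I_m}\mathcal E\le C_M\int_{m-1}^m\mathcal E$ for $m\ge1$. Hence

$$
\int_0^Te_*^2\,dt\le C\sum_m\sup_{I_m}\mathcal E\le C_M\mathcal X^2 .
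$$

Also $(1+t)e_*^2\le C\mathcal X^2$. This proves (5.7) for the term $e_*^2$.

For the other term, let $\alpha_m$ and $\pi_m$ be the norms of $U$ and $\Psi$ in $L^4(I_m\times\mathbb T^3)$. Take any $s\in[m-1,m]$ if $m\ge1$, and $s=0$ if $m=0$. By (2.2), (4.6) and (4.10),

$$
\alpha_m\le C_M\big(\|U(s)\|_{H^{1/2}}+\sqrt{\mathcal E(s)}\big),\qquad\pi_m\le C\|U(s)\|_{H^{-1/2}}+C\int_s^{\min\{m+1,T\}}\|f\|_2 .
$$

Interpolation gives $\|U\|_{H^{1/2}}^2\le C(1+t)^{-1/2}\mathcal X^2$ and $\|U\|_{H^{-1/2}}^2+\|f\|_2^2\le C\sqrt{\mathcal E\mathcal D}$. Averaging in $s$, we obtain

$$
\sup_m(1+m)^{1/2}\alpha_m^2+\sum_m(1+m)^{-1/2}\alpha_m^2+\sum_m(1+m)^{1/2}\pi_m^2\le C_M\mathcal X^2 .
$$

Therefore

$$
\int_0^T\|U\Psi\|_2\,dt\le\sum_m\alpha_m\pi_m\le C_M\mathcal X^2,\qquad\int_0^T(1+t)\|U\Psi\|_2^2\,dt\le C\sum_m(1+m)\alpha_m^2\pi_m^2\le C_M\mathcal X^4 .
$$

This proves (5.7).

*Step 2. The energy.* Put $\mathcal Z=\bar\varepsilon+\mathcal X^2$. Since $\mathcal E\le\mathcal G$, (5.1) and (5.6) give

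$$
\tilde{\mathcal E}'+c\mathcal D\le C_M\big(e^{-2\lambda t}\tilde{\mathcal E}+\mathcal G^2+\iota^2\big).\tag{5.8}
$$

Gronwall's inequality yields $\sup\mathcal E+\int_0^T\mathcal D\le C_M\mathcal Z^2$. Then (5.6) and (5.7) give $\int_0^T\mathcal N\le C_M\mathcal Z$.

*Step 3. The field.* For $s\ge0$,

$$
\int_s^\infty e^{-2c(t-s)/|k|^2}dt\le C|k|^2,\qquad\int_s^\infty(1+t)^{-1/2}e^{-2c(t-s)/|k|^2}dt\le C|k| .
$$

Apply these bounds in (5.3), using Minkowski's inequality in $s$. The modes $|k|<k_0$ are controlled directly by $\mathcal E$ and $\mathcal D$. We get

$$
\sup_{[0,T]}\|U\|_{H^1}^2+\int_0^T\Big(\|U\|_2^2+\frac{\|U\|^2_{H^{1/2}}}{(1+t)^{1/2}}\Big)dt\le C\Big(\bar\varepsilon^2+\sup_{[0,T]}\mathcal E+\int_0^T\mathcal D+\Big(\int_0^T\mathcal N\Big)^2\Big)\le C_M\mathcal Z^2 .
$$

In particular, $\int_0^T\mathcal E\le C_M\mathcal Z^2$.

Finally, multiply (5.8) by $1+t$ and integrate. The last bound and (5.7) give $\sup(1+t)\mathcal E+\int_0^T(1+t)\mathcal D\le C_M\mathcal Z^2$. All the terms of $\mathcal X$ are now estimated. ∎

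## 6. $W^{1,\infty}$-bound

Put $\bar\Lambda(t)=e+\sup_{s\le t}\Lambda(s)$.

**Proposition 6.1.** *There is $\tau_M\in(0,1]$ with the following property. Assume (4.1) with $\delta$ small in terms of $M$. If $I=[t_0,t_1]\subset[0,T]$ has length at most $\tau_M$ and $\bar\Lambda(t_1)\le n^{1/4}$, then*

$$
\bar\Lambda(t_1)\le C_M\bar\Lambda(t_0)^6 .\tag{6.1}
$$

*Proof.* Let $\ell=\ln\bar\Lambda(t_1)\ge1$ and $b(t)=1+\|U(t)\|_{\mathcal B}$.

*Step 1. Logarithmic estimates.* On $I$ we have

$$
b(t)\le C\bar\Lambda(t)^{1/2},\qquad\int_Ib^2dt\le C_M(1+\delta^2\ell^2),\qquad\|\Pi(\rho,j)\|_{\mathcal B}\le C_M\ell .\tag{6.2}
$$

The first bound follows from $\|U\|_{\mathcal B}\le C\|U\|_{H^1}^{1/2}\|U\|_{H^2}^{1/2}$.

For the second, the frequencies $l>3\ell$ contribute at most $C2^{-3\ell/2}\|U\|_{H^2}\le C$ to $b$. For $l\le3\ell$ we bound $U^{\rm c}$ by (4.6). For $U^{\rm w}$, (2.3) and the Cauchy–Schwarz inequality give

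$$
\sum_{l\le3\ell}\|\Delta_lU^{\rm w}\|_{L^2(I;L^\infty)}\le C\ell\sum_\sigma[u^\sigma]_1\le C_M\delta\ell .
$$

For the third, $\|\Delta_l(\rho,j)\|_\infty\le C_M\min\{1,2^{-l}\bar\Lambda\}$, so $\|(\rho,j)\|_{\mathcal B}\le C_M\ell$. By Bernstein's inequality,

$$
\|(1-\Pi)(\rho,j)\|_{\mathcal B}\le Cn^{-1/4}\|\nabla(\rho,j)\|_4\le C .
$$

*Step 2. Modified derivatives.* By (4.4),

$$
E_\perp+\hat p\times B=\frac12\sum_\sigma\big[(1+\sigma\hat p\cdot\omega)a^\sigma-\sigma\,\omega\,(\hat p\cdot a^\sigma)\big].
$$

Define

$$
\Phi_i=\frac{\omega_i}{2p_0}\sum_\sigma\big[\sigma a^\sigma-\omega\,(\mu^\sigma\cdot a^\sigma)\big],\qquad Z_iF_\pm=\partial_iF_\pm\pm\Phi_i\cdot\Omega F_\pm .
$$

We have $\mathcal Ta^\sigma=i\sigma|D|(1+\sigma\hat p\cdot\omega)a^\sigma-\Pi j_\perp$. Hence $\mathcal T\Phi_i-p_0^{-1}\partial_i\mathcal F$ is the sum of two terms: $-p_0^{-1}\partial_i\nabla\Delta^{-1}\Pi\rho$, and the expression for $\Phi_i$ with $a^\sigma$ replaced by $-\Pi j_\perp$. By (2.1), Lemma 2.4 and (6.2),

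$$
|\Phi_i|+|\nabla_p\Phi_i|\le Cb,\qquad|\mathcal T\Phi_i-p_0^{-1}\partial_i\mathcal F|\le C_M\ell .\tag{6.3}
$$

From (3.2) we get

$$
\mathcal T_\pm Z_iF_\pm=\partial_iQ_\pm\pm\big(\mathcal T\Phi_i-p_0^{-1}\partial_i\mathcal F\big)\cdot\Omega F_\pm+(\mathcal F\cdot\nabla_p\Phi_i)\cdot\Omega F_\pm\pm\Phi_i\cdot\mathcal T_\pm\Omega F_\pm .
$$

Let $Y_1=\|WZF\|_\infty$ and $Y_2=1+\|W\Omega F\|_\infty$, so that $\|W\nabla_xF\|_\infty\le Y_1+CbY_2$. By (3.3), (6.3) and $|\mathcal T_\pm W|\le CbW$,

$$
\|\mathcal T_\pm(W\Omega F_\pm)\|_\infty\le C_M(Y_1+bY_2),\qquad\|\mathcal T_\pm(WZF_\pm)\|_\infty\le C_M\big(bY_1+(b^2+\ell)Y_2\big).
$$

*Step 3. Gronwall's inequality.* Put $Y=Y_1/\ell+Y_2$. Integration along characteristics gives

$$
Y(t)\le CY(t_0)+C_M\int_{t_0}^t\Big(\ell+\frac{b^2}\ell\Big)Y\,ds .
$$

By (6.2), the integral of the coefficient over $I$ is at most $C_M(1+(\tau_M+\delta^2)\ell)$. This is at most $C_M+\ell/4$ if $\tau_M$ and $\delta$ are small. Also $Y(t_0)\le C\bar\Lambda(t_0)^{3/2}$. Therefore, on $I$,

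$$
\|W\nabla_xF\|_\infty+\|W\Omega F\|_\infty\le C(\ell+b)Y\le C_M\bar\Lambda(t_0)^{3/2}\,\bar\Lambda(t_1)^{3/4}.
$$

It remains to bound the field. By (4.8), (2.9), the Leibniz rule and $\|U\|_{H^1}\le1$,

$$
\|c^\sigma\|_{H^2}+\|U^{\rm c}\|_{H^2}+\|g^\sigma\|_{H^2}\le C_M\big(1+\|W\nabla_xF\|_\infty\big).
$$

The energy estimate for (4.5) then gives $\sup_I\|U\|_{H^2}\le C_M\big(\bar\Lambda(t_0)+\sup_I\|W\nabla_xF\|_\infty\big)$. Altogether $\bar\Lambda(t_1)\le C_M\bar\Lambda(t_0)^{3/2}\bar\Lambda(t_1)^{3/4}$, which is (6.1). ∎

## 7. Proof of Theorem 1.1

We apply Sections 4–6 with $2M$ in place of $M$, and fix $\delta$ so small that all their results hold and $C_M\delta\le1/2$ in (5.5). By Lemma 2.2, $\varepsilon$ is as small as we wish if $\varepsilon_0$ is small. If $\varepsilon=0$, the equilibrium is a solution, so in Steps 1–3 we assume $\varepsilon>0$.

*Step 1. Approximate data.* If $\Lambda(0)<\infty$, take $F^n_0=F_0$. Otherwise, let $G^n_\pm\ge-1$ be the mollification of $\mathbf 1_{\mathbb B_n}(p)(F_{\pm,0}/J-1)$ in $(x,p)$ at scale $1/n$. Put $F^n_{\pm,0}=c_\pm^nJ(1+G^n_\pm)$, where the constants $c^n_\pm\to1$ restore the masses in (1.4). In both cases set

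$$
U_0^n=\Pi_n\big(E_0+\nabla\Delta^{-1}(\rho_0^n-\rho_0),\,B_0\big).
$$

These data satisfy (1.4) and the hypotheses of Proposition 3.1. For large $n$ we have $\|wf^n_0\|_\infty\le2M$. Moreover $(f_0^n,U_0^n)\to(f_0,U_0)$ in $L^2\times H^1$, so the defects $\iota_n$ in (1.5) tend to zero.

*Step 2. Closing the a priori assumption.* Fix $T<\infty$. For large $n$ we have $\bar\varepsilon\le2\varepsilon$, and (4.1) holds strictly on a short initial interval. As long as (4.1) holds, (4.17) and (5.5) improve it to

$$
\|wf^n\|_\infty\le A-1,\qquad\mathcal X\le C_M\varepsilon\le\delta/2 .
$$

By continuity and Proposition 3.1, the approximate solution exists on $[0,T]$ and obeys these bounds there. This gives (1.8) for $(f^n,U^n)$, and (1.7) follows from (4.9) and (4.12).

Suppose that $\Lambda(0)<\infty$. Iterating (6.1) gives (1.9) as long as $\bar\Lambda\le n^{1/4}$. The bound (1.9) does not depend on $n$, so by continuity it holds on all of $[0,T]$ for large $n$.

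*Step 3. Passage to the limit.* The fields are bounded in $L^\infty_tH^1\cap W^{1,\infty}_tL^2$. By (1.3), $\mathcal Tf^n$ is bounded in $L^\infty_tL^2_xH^{-1}_p$. Along a diagonal subsequence, locally uniformly in $t$, we therefore have $U^n\to U$ strongly in $L^2$ and $f^n\to f$ weakly in $L^2$. This suffices for the linear terms, the force terms and the conservation laws. Nonnegativity and the bounds (1.7)–(1.9) are also preserved.

For the collision term we use the averaging lemma of DiPerna–Lions [5]. It states that if $f^n$ is bounded in $L^2_{t,x,p}$ and $\mathcal Tf^n$ is bounded in $L^2_{t,x}H_p^{-1}$, then $\langle f^n,\varphi\rangle$ is relatively compact in $L^2_{\rm loc}(dt\,dx)$ for each $\varphi\in C_c^\infty(\mathbb R^3)$. See also [20] for the relativistic velocity.

For $\psi\in L^2_p$, the symmetry of $dp\,d\Sigma_p$ gives

$$
\langle\Gamma(g,h),\psi\rangle=\iint k_\psi(p,q)\,g(p)h(q)\,dp\,dq ,
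$$

and $k_\psi\in L^2(\mathbb R^6)$ by the argument for (2.9). Approximate $k_\psi$ in $L^2$ by finite sums of products of test functions. Since $|f^n|_2$ is bounded uniformly in $(t,x)$, the averaging lemma shows that $\Gamma(f^n_\pm,(f^n)^{\rm s})\to\Gamma(f_\pm,f^{\rm s})$ in distributions. This proves (i) and (1.9).

*Step 4. Uniqueness.* Let $\Lambda(0)<\infty$, let $(f,U)$ be the solution just constructed, and let $(f',U')$ be any bounded solution with the same data. The difference $g=f'-f$ satisfies

$$
\begin{aligned}
(\mathcal T\pm\mathcal F'\cdot\nabla_p)g_\pm={}&\mp(\mathcal F'-\mathcal F)\cdot\nabla_pf_\pm\pm\tfrac12(\hat p\cdot E)g_\pm\pm\hat p\cdot(E'-E)\big(\sqrt J+\tfrac12f'_\pm\big)\\
&-L_\pm g+\Gamma\big(g_\pm,(f')^{\rm s}\big)+\Gamma(f_\pm,g^{\rm s}).
\end{aligned}
$$

On $[0,T]$ the functions $wf$, $wf'$, $w\nabla_pf$ and $E$ are bounded, the last two by (1.9). Hence the right side has $L^2$ norm at most $C(\|g\|_2+\|U'-U\|_2)$, with $C$ depending on $T$ and on the two solutions.

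The vector field $(\hat p,\pm\mathcal F')$ is divergence free and belongs to $L^\infty_tH^1_{\rm loc}$. By the DiPerna–Lions theorem [6], bounded solutions of its transport equation obey the chain rule. We may therefore multiply by $g_\pm$ and integrate. A cutoff in $p$ causes no error in the limit, because $|U'||g|^2$ is integrable. Adding the energy estimate for Maxwell's equations, we obtain

$$
\|g(t)\|_2^2+\|(U'-U)(t)\|_2^2\le C\int_0^t\big(\|g\|_2^2+\|U'-U\|_2^2\big)\,ds .
$$

Gronwall's inequality gives $(f',U')=(f,U)$. This finishes the proof of Theorem 1.1. ∎

## References

[1] F. Bouchut, F. Golse, C. Pallard, Nonresonant smoothing for coupled wave + transport equations and the Vlasov–Maxwell system, *Rev. Mat. Iberoam.* 20 (2004), 865–892.

[2] C. Cao, D. Deng, X. Li, The Vlasov–Maxwell–Boltzmann/Landau system with polynomial perturbation near Maxwellian, arXiv:2312.15510.

[3] C. Cao, X. Li, Global stability of vacuum for the relativistic Vlasov–Maxwell–Boltzmann system, arXiv:2601.04018.

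[4] G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna–Lions flow, *J. Reine Angew. Math.* 616 (2008), 15–46.

[5] R. J. DiPerna, P.-L. Lions, Global weak solutions of Vlasov–Maxwell systems, *Comm. Pure Appl. Math.* 42 (1989), 729–757.

[6] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

[7] R. Duan, F. Huang, Y. Wang, T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, *Arch. Ration. Mech. Anal.* 225 (2017), 375–424.

[8] R. Duan, R. M. Strain, Optimal large-time behavior of the Vlasov–Maxwell–Boltzmann system in the whole space, *Comm. Pure Appl. Math.* 64 (2011), 1497–1546.

[9] R. Duan, Y. Wang, The Boltzmann equation with large-amplitude initial data in bounded domains, *Adv. Math.* 343 (2019), 36–109.

[10] R. T. Glassey, W. A. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, *Arch. Ration. Mech. Anal.* 92 (1986), 59–90.

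[11] R. T. Glassey, W. A. Strauss, Asymptotic stability of the relativistic Maxwellian, *Publ. Res. Inst. Math. Sci.* 29 (1993), 301–347.

[12] Y. Guo, The Vlasov–Maxwell–Boltzmann system near Maxwellians, *Invent. Math.* 153 (2003), 593–630.

[13] Y. Guo, Bounded solutions for the Boltzmann equation, *Quart. Appl. Math.* 68 (2010), 143–148.

[14] Y. Guo, R. M. Strain, Momentum regularity and stability of the relativistic Vlasov–Maxwell–Boltzmann system, *Comm. Math. Phys.* 310 (2012), 649–673.

[15] Y. Guo, Q. Xiao, Global Hilbert expansion for the relativistic Vlasov–Maxwell–Boltzmann system, arXiv:2001.11933.

[16] Z. Jiang, Y. Wang, H. Xiong, Global well-posedness of Vlasov–Poisson–Boltzmann equations with neutral initial data and small relative entropy, arXiv:2502.08516.

[17] S. Kawashima, The Boltzmann equation and thirteen moments, *Japan J. Appl. Math.* 7 (1990), 301–320.

[18] H.-L. Li, T. Yang, M. Zhong, Spectrum structure and behaviors of the Vlasov–Maxwell–Boltzmann systems, *SIAM J. Math. Anal.* 48 (2016), 595–669.

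[19] OpenAI, Global classical solutions of the three-dimensional relativistic Vlasov–Maxwell system, preprint (2026), github.com/openai/math.

[20] G. Rein, Global weak solutions to the relativistic Vlasov–Maxwell system revisited, *Commun. Math. Sci.* 2 (2004), 145–158.

[21] C. Pallard, On the boundedness of the momentum support of solutions to the relativistic Vlasov–Maxwell system, *Indiana Univ. Math. J.* 54 (2005), 1395–1409.

[22] J. Smulevici, Small data solutions of the Vlasov–Poisson system and the vector field method, *Ann. PDE* 2 (2016), Art. 11.

[23] R. M. Strain, The Vlasov–Maxwell–Boltzmann system in the whole space, *Comm. Math. Phys.* 268 (2006), 543–567.

[24] R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, *Duke Math. J.* 44 (1977), 705–714.

[25] Y. Wang, Global well-posedness of the relativistic Boltzmann equation, arXiv:1604.02516.
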